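\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\del}{\backslash}

\begin{document}

\title{Every 3-connected graph has contractible sets of half of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected set of vertices in a 3-connected graph is contractible if deleting it leaves a 2-connected graph. McCuaig and Ota conjectured in 1994 that every sufficiently large 3-connected graph has a contractible set of any prescribed order. We prove that, for every 3-connected graph on $n$ vertices and every $k\le n-3$, at least half of the numbers $1,\dots,k$ are orders of contractible sets. The proof rests on a new chain theorem. It shows in particular that every 3-connected graph has $\lceil n/2\rceil-1$ nested contractible sets, a number that no cubic graph exceeds.
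\end{abstract}

\section{Introduction}

Let $G$ be a 3-connected graph and let $|G|$ denote its number of vertices. A nonempty set $W$ of vertices is {\it contractible} if $G[W]$ is connected and $G\del W$ is 2-connected. For a connected set $W$, this says precisely that contracting $W$ to one vertex and simplifying gives a 3-connected graph. Chain theorems for 3-connected graphs go back to the following result of Tutte.

\begin{theorem}[\cite{tutte}]\label{thm:tutte}
Every $3$-connected graph $G$ with $|G|\ge5$ has a contractible set of order two.
\end{theorem}

A theorem of this kind becomes more useful when we gain control over the reduction. Ding and Qin \cite{dq} control the graph at which a chain of reductions ends, for 3-connectivity and for several forms of 4-connectivity. A long-standing problem asks for control over the size of the piece that is contracted.

\begin{conjecture}[\cite{mo}]\label{conj:mo}
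For every positive integer $k$, every sufficiently large $3$-connected graph has a contractible set of order $k$.
\end{conjecture}

Repeated use of Theorem \ref{thm:tutte} does not answer this question, since the contracted edges may lie far apart. Nor can a contractible set always be enlarged by a few vertices. For instance, the hub of a wheel lies in no larger contractible set.

In this paper we prove two results that hold for all 3-connected graphs. Theorem \ref{thm:long} says that, from a suitable starting vertex, a contractible set can be grown in about $|G|/2$ steps, which is best possible. Theorem \ref{thm:main}, our main result, says that at least half of the numbers $1,\dots,k$ are orders of contractible sets, as soon as $|G|\ge k+3$. To our knowledge, earlier results for general 3-connected graphs guarantee only about $\log_2k$ of these orders. We do not settle Conjecture \ref{conj:mo} itself.

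We end this section with some definitions. Graphs are finite and simple, and $G=(V,E)$ is always 3-connected. We identify a set of vertices with the subgraph it induces, and a path with its vertex set. For $K\subseteq V$, let $N(K)$ be the set of vertices outside $K$ that have a neighbor in $K$. We will often use the following form of 3-connectivity.
\begin{equation}\label{eq:three}
\mbox{If $K\ne\emptyset$ and $K\cup N(K)\ne V$ then $|N(K)|\ge3$.}
\end{equation}
A set is {\it biconnected} if it induces a 2-connected graph or $K_2$. A nonempty connected set $W$ is {\it removable} if $V\del W$ is biconnected. Thus the contractible sets are the removable sets of order at most $|G|-3$. A {\it $W$-chain of length $c$} is a sequence $W_1\subsetneq\dots\subsetneq W_c=W$ of removable sets. Let $\rho(W)$ be the maximum length of a $W$-chain.

An {\it ear} of a set $U$ is a path $P=p_1\dots p_m$ ($m\ge1$) of $G\del U$, together with two distinct vertices $a,b\in U$ such that $ap_1,bp_m\in E$. We call $a$ and $b$ the {\it first foot} and the {\it last foot}; they are not vertices of $P$. If $a$ belongs to a set $F\subseteq U$ then $P$ is an {\it $F$-ear}. Note that if $U$ is biconnected then the union of $U$ and any number of its ears is biconnected. For blocks, the block tree, and the fan lemma we refer to \cite{diestel}.

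\section{On long chains}

Nested families of contractible sets arise from nonseparating ear decompositions, also known as Mondshein sequences \cite{cm,schmidt}. Such a decomposition can have very few ears that contain new vertices, as happens in a wheel when the smallest set is the hub. The following theorem shows that a good choice is always available.

\begin{theorem}\label{thm:long}
Every $3$-connected graph $G$ has contractible sets $W_1\subsetneq\dots\subsetneq W_c$ with $c\ge|G|/2-1$.
\end{theorem}

The bound is attained by every 3-connected cubic graph. Indeed, the cycle ranks of the 2-connected graphs $G\del W_i$ are positive and strictly decreasing, and deleting one vertex from such a graph leaves cycle rank $|G|/2-1$.

In the next section we need a local form of this theorem. Let us call a connected set {\it linear} if its block tree, whose nodes are the blocks and the cut vertices, is a path. In particular, a connected set without cut vertices is linear.

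\begin{theorem}\label{thm:linear}
Let $Z$ be a linear removable set with $|Z|\ge2$. Then $2\rho(Z)\ge|Z|+1$. In addition, $2\rho(Z)\ge|Z|+2$ if
\begin{equation}\label{eq:extra}
\mbox{$|V\del Z|=2$, or $Z\del q$ is removable for some $q\in Z$.}
\end{equation}
\end{theorem}

We will construct two $Z$-chains such that the sum of their lengths exceeds $|Z|$. Whenever the first chain absorbs a long path in one step, the second chain passes along that path one vertex at a time. This is modeled on the way in which the different directions of a Schnyder wood \cite{schnyder} cross each other in a planar graph, but no embedding is used here.

Our first lemma is a variant of the rerouting argument of Tutte \cite{draw} for nonseparating paths. The additional requirement is that the first foot stays in a prescribed set.

\begin{lemma}\label{lem:ear}
Let $X$ be removable, let $U=V\del X$, let $F\subseteq U$, and let $R\subseteq X$ be nonempty and connected. Suppose that\\
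\indent (a) for every $x\in X\del R$, every component of $X\del x$ disjoint from $R$ has a neighbor in $F$; and\\
\indent (b) $X\del R$ contains an $F$-ear of $U$.\\
Then $X\del R$ contains an $F$-ear $P$ of $U$ such that\\
\indent (i) $X\del P$ is removable, and every vertex of $P$ has a neighbor in $X\del P$; and\\
\indent (ii) no proper subset of $P$ contains an $F$-ear of $U$.
\end{lemma}

\noindent Proof. Choose an $F$-ear $P\subseteq X\del R$ such that the component $C$ of $X\del P$ containing $R$ is as large as possible. Let $a$ be its first foot and let $A=N(C)\cap X$. Then $\emptyset\ne A\subseteq P$. The choice of $P$ implies that
\begin{equation}\label{eq:all}
\mbox{every $F$-ear of $U$ contained in $X\del C$ contains $A$.}
\end{equation}
It is enough to prove $X=C\cup A$. For then $P=A$, so (i) holds, and (ii) follows from (\ref{eq:all}).

Suppose $X\del(C\cup A)$ has a component $K$. Then $N(K)\subseteq A\cup U$, and $|N(K)|\ge3$ by (\ref{eq:three}). Let $x_1,\dots,x_t$ be the vertices of $A$ in their order along $P$, and consider the list
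\[
\{a\},\ \{x_1\},\ \dots,\ \{x_t\},\ U\del a .
\]
Suppose $K$ has neighbors in two nonconsecutive members of this list. Using $K$ to bypass the members between them, we obtain a walk from $a$ to $U\del a$ whose interior is nonempty, lies in $P\cup K$, and misses some $x_i$. This interior contains an $F$-ear, contrary to (\ref{eq:all}).

Hence $N(K)$ lies in two consecutive members. Since $|N(K)|\ge3$, we have $N(K)\subseteq\{x_t\}\cup(U\del a)$. So $K$ is a component of $X\del x_t$ disjoint from $R$, and it has at least two neighbors in $U$. By (a), one of them is in $F$. Therefore $K$ contains an $F$-ear, which again contradicts (\ref{eq:all}). \qed

\medskip
We record what (ii) says about an ear $P=p_1\dots p_m$ with first foot $a$. The path $P$ is induced, $p_1$ is the only neighbor of $a$ on $P$, and $p_m$ is the only vertex of $P$ with a neighbor in $U\del a$. In particular, each foot has exactly one neighbor on $P$.

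Two further remarks apply when $F=U$. First, (a) holds automatically, by (\ref{eq:three}). Second, if $m\ge2$ then $p_m$ has only one neighbor in $U$, so every vertex of $P$ has exactly two neighbors in $U\cup P$.

The next lemma constructs the first chain.

\begin{lemma}\label{lem:first}
Let $Z$ be a linear removable set with $|Z|\ge2$, and let $B=V\del Z$. Then there exist an ear $Q\subseteq Z$ of $B$ and a partition of $Z$ into paths $P_1,\dots,P_c$ with the following properties, where $Y=Z\del Q$ and $W_i=P_1\cup\dots\cup P_i$.\\
\indent (i) $W_1,\dots,W_c$ is a $Z$-chain, and $P_1$ consists of one vertex of $Q$.\\
\indent (ii) For $i\ge2$, $P_i$ is an ear of $V\del W_i$. Each of its feet $a_i,b_i$ has exactly one neighbor on $P_i$, and every vertex of $P_i$ has a neighbor in $W_{i-1}$.\\
\indent (iii) No vertex of $P_i$, except possibly the last, belongs to $Q$.\\
\indent (iv) $P_c\cap Y\ne\emptyset$, and the first foot $a_i$ belongs to $Y$ for $2\le i<c$.\\
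If (\ref{eq:extra}) holds then we may also require $P_c\cap Q=\emptyset$.
\end{lemma}

\noindent Proof. We first choose $Q$, and then we remove the paths from $Z$ in the order $P_c,\dots,P_1$. In every case $Y$ will be nonempty and connected. Moreover, if $|Q|\ge2$ then $Q$ will come from Lemma \ref{lem:ear} with $X=Z$ and $F=B$, so each of its vertices will have exactly two neighbors in $B\cup Q$.

Suppose $Z$ has a cut vertex. Let $L$ and $L'$ be obtained from the two end blocks of $Z$ by deleting their cut vertices. By (\ref{eq:three}), each of $L,L'$ has two neighbors in $B$, and thus contains an ear of $B$. Apply Lemma \ref{lem:ear} with $F=B$, once with $R=Z\del L$ and once with $R=Z\del L'$. We obtain ears $Q\subseteq L$ and $P_c\subseteq L'$.

Now suppose $Z$ has no cut vertex. For every $z\in Z$, the set $Z\del z$ is connected, and it has two neighbors in $B$ by (\ref{eq:three}). So Lemma \ref{lem:ear}, with $F=B$ and $R=\{z\}$, provides an ear $Q$ that avoids any prescribed vertex $z$. If some $Z\del q$ is removable then $q$ has two neighbors in $B$, and we take $Q=\{q\}$ instead.

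If $Y$ has two neighbors in $B$ then Lemma \ref{lem:ear}, with $F=B$ and $R=Q$, provides $P_c\subseteq Y$. This is the case when $|Q|=1$. It is also the case when $|B|=2$, because then each vertex of $B$ has only two neighbors in $B\cup Q$. In particular, it is the case when (\ref{eq:extra}) holds.

Suppose $Y$ has at most one neighbor in $B$. Then $|Q|\ge2$ and $|B|\ge3$. Thus $|N(Z)|\ge3$, while the two feet are the only neighbors of $Q$ in $B$. Consequently, a foot $f$ of $Q$ has no neighbor in $Y$, and so it has exactly one neighbor $z$ in $Z$. Choose $Q$ again, this time avoiding $z$. If the new set $Y$ has two neighbors in $B$, we obtain $P_c\subseteq Y$ as before. Otherwise $|Q|\ge2$ and $f$ is the only neighbor of $Y$ in $B$. We call this the {\it exceptional case}, and in this case we postpone the choice of $P_c$.

During the removal process, $X$ denotes the remaining part of $Z$. We keep $X$ removable and we keep $R=X\cap Q$ a nonempty initial segment of $Q$. With $F=Y\del X$, we also maintain the following.

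\medskip\noindent
($*$) \ {\it Every component of $X\del R$ has a neighbor in $F$. For every $x\in X\del R$, so does every component of $X\del x$ that is disjoint from $R$.}

\medskip\noindent{\bf Claim 1.} {\it Outside the exceptional case, $X=Z\del P_c$ satisfies $(*)$.}

Here $R=Q$ and $F=P_c$. The first assertion holds since $Y$ is connected. A component violating the second would be a component of $Z\del x$ disjoint from $Q\cup P_c$. Then $x$ is a cut vertex of $Z$. As $Z$ is linear, $Z\del x$ has exactly two components, one containing $L\supseteq Q$ and one containing $L'\supseteq P_c$. This contradiction proves Claim 1.

\medskip\noindent{\bf Claim 2.} {\it Suppose $(*)$ holds and $|X|\ge2$. Then $X$ contains an $F$-ear $P$ of $U=V\del X$ that satisfies the conclusions of Lemma \ref{lem:ear} and avoids the first vertex of $R$. Either $P\cap R=\emptyset$, or $P\cap R$ consists of one vertex, which is last on both $P$ and $R$. Moreover, $(*)$ holds for $X'=X\del P$, $R'=R\del P$, and $F'=F\cup(P\del R)$.}

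Suppose first that some component of $X\del R$ has two neighbors in $U$. By ($*$), it contains an $F$-ear. So Lemma \ref{lem:ear} provides $P\subseteq X\del R$. A component of $X'\del R$ or of $X'\del x$ either has a neighbor in $P$, or is a component of $X\del R$ or of $X\del x$, respectively. Hence ($*$) is preserved.

We may now assume that every component of $X\del R$ has exactly one neighbor in $U$. By ($*$), this neighbor is in $F$. If $|R|=1$ then such a component exists and violates (\ref{eq:three}). So $|R|\ge2$. Let $r$ be the last vertex of $R$. It has a neighbor $r^+\in U\del F$, namely the next vertex of $Q$ or the last foot of $Q$. Since $r$ has only two neighbors in $B\cup Q$, it also has a neighbor in $Y\subseteq F\cup(X\del R)$. Therefore the component of $X\del(R\del r)$ containing $r$ has a neighbor in $F$ as well as the neighbor $r^+$, and so it contains an $F$-ear.

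We check hypothesis (a) of Lemma \ref{lem:ear} for $R\del r$. A component of $X\del r$ disjoint from $R\del r$ is a component of $X\del R$. For $x\in X\del R$, a component of $X\del x$ disjoint from $R\del r$ is disjoint from $R$. So (a) follows from ($*$), and the lemma provides an $F$-ear $P$ avoiding $R\del r$. This ear contains $r$, because $X\del R$ contains no ear of $U$. Since $r^+$ is not its first foot, $r$ is its last vertex.

It remains to verify ($*$). A component of $X'\del R'$ either has a neighbor in $P\del r$ or is a component of $X\del R$. So it has a neighbor in $F'$. Next, let $x\in X'\del R'$ and let $K$ be a component of $X'\del x$ disjoint from $R'$. Then $K\subseteq X\del R$, so all neighbors of $K$ in $U$ belong to $F$. Thus $N(K)\subseteq\{x,r\}\cup F'$, and by (\ref{eq:three}), $K$ has a neighbor in $F'$. This proves Claim 2.

\medskip
In the exceptional case, we start with $X=Z$ and $R=Q$, and temporarily put $F=\{f\}$. Then ($*$) holds, since $Y$ is connected and $Z$ has no cut vertex. As $f$ has no neighbor in $Q$, the proof of Claim 2 applies without change. Let $P_c$ be the resulting ear. Its first vertex is $z\in Y$. Now $f$ has no neighbor in $Z\del P_c$, so this set satisfies ($*$) with $F=P_c\del Q$, as required.

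In all cases we continue from $Z\del P_c$ by applying Claim 2 until one vertex is left. This vertex is $P_1$. The paths removed, numbered in reverse order, satisfy (i)--(iv). \qed

\medskip
Now we construct the second chain.

\begin{lemma}\label{lem:second}
In the situation of Lemma \ref{lem:first}, there is a $Z$-chain of length at least $|Z|+1-c$. If $P_c\cap Q=\emptyset$ then there is one of length at least $|Z|+2-c$.
\end{lemma}

\noindent Proof. Let us say that the vertices of $P_i$ have {\it height} $i$. For each $v\in Y$, choose a neighbor in $Z$ of minimum height and call it the {\it parent} of $v$. By Lemma \ref{lem:first}(ii), the parent has smaller height than $v$.

Let $S_i=P_i\del Q$. For each $i$ with $S_i\ne\emptyset$, we define a path $T_i$ as follows. Start with $a_iP_ib_i$, delete $a_i$ if $i=c$, and delete $b_i$ if $P_i$ meets $Q$. By Lemma \ref{lem:first}(iii) and (iv), only the last vertex of $T_i$ can belong to $B\cup Q$. It does so if $i=c$ or if $P_i$ meets $Q$. Every vertex of $T_i$ outside $S_i$ is an end of $T_i$, and it either belongs to $B\cup Q$ or has height greater than $i$.

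We will enlarge a biconnected set $U$, starting from $U=B\cup Q$, and maintain the following.

\medskip\noindent
($**$) \ {\it For every $i$ with $S_i\not\subseteq U$, the set $T_i\cap U$ is empty or is a subpath of $T_i$.}

\medskip\noindent
This holds at the start.

\medskip\noindent{\bf Claim 1.} {\it If $(**)$ holds and $U\ne V$ then $V\del U$ is connected and meets $S_c$.}

Let $v\in S_i\del U$ with $i<c$. By ($**$), one of the two subpaths of $T_i$ from $v$ to an end avoids $U$. That end has height greater than $i$. Repeating this argument, we find a path from $v$ to $S_c$ in $G\del U$. Finally, $S_c\del U$ is connected, since $T_c\cap U$ is a subpath containing the last vertex of $T_c$. This proves Claim 1.

\medskip
While $U\ne V$, we perform the following {\it step}. Choose the smallest $i$ such that $S_i\not\subseteq U$ and $T_i\cap U\ne\emptyset$. By Claim 1, the index $c$ has these properties, so $i$ exists. Choose $v\in S_i\del U$ and $u\in U$ that are consecutive on $T_i$. Starting from $v$, pass repeatedly to the parent until a vertex $w\in U$ is reached. This must happen, because heights decrease and $Q\subseteq U$. Let $M$ be the path formed by the vertices visited before $w$. The height of $w$ is smaller than $i$, whereas $u$ lies in $B$ or has height at least $i$. Hence $u\ne w$, and $M$ is an ear of $U$. We add $M$ to $U$ and say that $v$ {\it starts} this step.

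\medskip\noindent{\bf Claim 2.} {\it Each step preserves $(**)$.}

If $j>i$ then $M$ misses $T_j$. Also $M\cap T_i=\{v\}$, and $v$ extends the subpath $T_i\cap U$. So consider $j<i$ with $S_j\not\subseteq U$. By the choice of $i$, we had $T_j\cap U=\emptyset$ before the step. In particular, $T_j=a_jP_jb_j$.

Heights strictly decrease along $M$, so $M$ has at most one vertex in $P_j$. Thus we may assume that $M$ contains $a_j$ or $b_j$. Let $e$ be the first of these on $M$. Since $e$ has a neighbor in $P_j$, its parent has height at most $j$. Therefore $M$ does not contain the other foot, and the only vertex of $P_j$ that $M$ can contain is the parent of $e$. But the only neighbor of $e$ on $P_j$ is the vertex next to $e$ on $T_j$. Hence $M\cap T_j$ is a subpath of $T_j$, which proves Claim 2.

\medskip
Let $d$ be the total number of steps. By Claim 1, the set $V\del U$ is removable before each step. These $d$ sets and $Z$ form a $Z$-chain of length $d+1$.

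A vertex of $S_j$ can enter $U$ without starting a step only at a moment when $T_j\cap U=\emptyset$. So this happens to at most one vertex of $S_j$, and to none if $j=c$ or if $P_j$ meets $Q$. Exactly $c-|Q|$ of the paths $P_j$ miss $Q$. Consequently,
\[
d\ge|Y|-(c-|Q|)=|Z|-c,
\]
and the bound improves by one if $P_c$ is among the paths that miss $Q$. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{thm:linear}}. Lemmas \ref{lem:first} and \ref{lem:second} give two $Z$-chains. Their lengths add up to at least $|Z|+1$, and to at least $|Z|+2$ if (\ref{eq:extra}) holds. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{thm:long}}. Every single vertex is contractible, so we may assume $|G|\ge5$. Let $B$ be a contractible set of order two, which exists by Theorem \ref{thm:tutte}. Then $Z=V\del B$ is 2-connected, so it is linear and removable. By Theorem \ref{thm:linear}, there is a $Z$-chain of length at least $|G|/2$. All its members other than $Z$ are contractible. \qed

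\section{On orders of contractible sets}

Conjecture \ref{conj:mo} was proved for $k=3$ by McCuaig and Ota \cite{mo}, for $k=4$ by Kriesell \cite{k4}, and for $k=5$ by Vlasova \cite{vlasova}. Kriesell \cite{almost} proved it for every $k$ without the requirement that the set is connected. Ortlieb and Schmidt \cite{os} studied contractible sets of planar graphs by means of Schnyder woods. For arbitrary graphs and arbitrary $k$, the following approximation is due to Karpov.

\begin{theorem}[\cite{karpov}]\label{thm:karpov}
If $k\ge5$ then every $3$-connected graph $G$ with $|G|\ge2k+1$ has a contractible set $W$ with $k\le|W|\le2k-4$.
\end{theorem}

The work closest to ours is the following recent theorem of Tao.

\begin{theorem}[\cite{tao}]\label{thm:tao}
Conjecture \ref{conj:mo} holds for cubic graphs.
\end{theorem}

Tao shows that half of the orders up to $k$ are available on each side of a suitable edge, and then combines the two sides by the pigeonhole principle. The proportion one half comes from counting the edges that leave a set, and this count depends on the graph being cubic. We prove that the same proportion of orders is present in every 3-connected graph.

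\begin{theorem}\label{thm:main}
Let $G$ be a $3$-connected graph and let $1\le k\le|G|-3$.\\
\indent (i) Either $G$ has a contractible set of order $k$, or $G$ has contractible sets $W_1\subsetneq\dots\subsetneq W_c$ with $|W_c|<k$ and $c\ge k/2$.\\
\indent (ii) At least $k/2$ of the numbers $1,\dots,k$ are orders of contractible sets of $G$.\\
\indent (iii) The number $k$ is the order of a contractible set of $G$, or is the sum of two such orders.
\end{theorem}

Theorem \ref{thm:long} is not sufficient for this purpose, since most members of a long chain may have more than $k$ vertices. The following lemma deals with this difficulty. It says that a chain in a set without large linear subsets can be rearranged so that few of its members are too large. Its last step is a pigeonhole argument of the kind used in \cite{tao}, applied to the complements of the members.

\begin{lemma}\label{lem:tree}
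Let $W$ be a removable set with $|W|>k\ge1$. Suppose no removable subset of $W$ has exactly $k$ vertices, and no linear removable subset of $W$ has more than $k$ vertices. Then some $W$-chain has at least
\[
\rho(W)-\frac{|W|-k+1}{2}
\]
members of order less than $k$.
\end{lemma}

\noindent Proof. Let $B=V\del W$ and let $W_1,\dots,W_c$ be a $W$-chain with $c=\rho(W)$. Since single vertices are removable, $W_1$ consists of one vertex $s$.

For each block $H$ of $W$, let $r_H$ be its vertex nearest to $s$ in $W$, and let $H^\circ=H\del r_H$. The sets $H^\circ$ partition $W\del s$. A block $J$ is a {\it child} of $H$ if $r_J\in H^\circ$. This makes the set of blocks a rooted forest. Let $D_H$ be the union of $H^\circ$ and the sets $J^\circ$ over all descendants $J$ of $H$. Then $D_H$ is a component of $W\del r_H$, and so $N(D_H)\subseteq B\cup\{r_H\}$.

We call the sets $W_i\cap H^\circ$ the {\it traces} of $H$. They are nested, and they include $\emptyset$ and $H^\circ$. A set $X$ with $s\in X\subseteq W$ is {\it admissible} if, for every block $H$, the set $X\cap H^\circ$ is a trace of $H$, and $H^\circ\subseteq X$ whenever $X$ meets $J^\circ$ for a child $J$ of $H$. Note that the intersection of two admissible sets is admissible.

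\medskip\noindent{\bf Claim 1.} {\it Every admissible set $X$ is removable.}

Suppose $X\cap H^\circ=W_i\cap H^\circ\ne\emptyset$. Since $W_i$ is connected and contains $s$, the set $W_i\cap H$ is connected and contains $r_H$. By admissibility, $r_H\in X$. Induction on the depth of $H$ now shows that $X$ is connected.

To prove that $V\del X$ is biconnected, we show that every $v\in W\del X$ lies on an ear of $B$ that avoids $X$. Let $v\in H^\circ$. Since $H^\circ\not\subseteq X$, we have $X\cap D_H=X\cap H^\circ$. If this set is empty, apply the fan lemma to $v$ and $B$ in the 2-connected graph $G\del r_H$. We obtain an ear of $B$ through $v$ that lies in $D_H$, as required. Otherwise $X\cap D_H=W_i\cap H^\circ$ for some $i$ with $r_H\in W_i$ and $v\notin W_i$. Now apply the fan lemma in the 2-connected graph $G\del W_i$. The resulting ear lies in $D_H\del W_i$, so it avoids $X$. This proves Claim 1.

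\medskip
For a block $H$, let $L_H$ be the union of $H$ and all its ancestors. This set is linear and admissible. By Claim 1 and our assumption, $|L_H|\le k$.

Fix an order on the roots of the forest and on the children of each block. We list the blocks twice in depth-first order, always listing a block before its descendants. The first list uses the fixed orders and the second uses their reverses. Then $J$ precedes $H$ in both lists only if $J$ is an ancestor of $H$.

Each list defines a sequence of admissible sets. Start with $\{s\}$, take the blocks in the listed order, and within each block pass through all its distinct nonempty traces in increasing order. By Claim 1, we obtain two $W$-chains $\mathcal C$ and $\mathcal C'$. Each has length at least $c$, because every step from $W_i$ to $W_{i+1}$ enlarges the trace of some block.

\medskip\noindent{\bf Claim 2.} {\it If $X\in\mathcal C$ and $X'\in\mathcal C'$ then $|W\del X|+|W\del X'|\ne|W|-k$.}

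Suppose equality holds. If $X\cup X'=W$ then $X\cap X'$ is an admissible set of order $k$. By Claim 1, this contradicts our assumption. So there is a vertex $v\in W\del(X\cup X')$, and therefore $|X\cap X'|>k$. Let $v\in H^\circ$. Neither $X$ nor $X'$ contains $H^\circ$. Hence, if $J\ne H$ and $J^\circ$ meets $X\cap X'$, then $J$ precedes $H$ in both lists. It follows that $X\cap X'\subseteq L_H$, contrary to $|L_H|\le k$. This proves Claim 2.

\medskip
Let $d=|W|-k$. Let $I$ be the set of numbers $|W\del X|$ with $X\in\mathcal C$ and $k<|X|<|W|$, and define $I'$ from $\mathcal C'$ in the same way. By Claim 2, $I$ and $\{d-i:i\in I'\}$ are disjoint subsets of $\{1,\dots,d-1\}$. By symmetry, we may assume $|I|\le(d-1)/2$. Counting $W$ itself, at most $(d+1)/2$ members of $\mathcal C$ have more than $k$ vertices. None has exactly $k$ vertices, so $\mathcal C$ is a required chain. \qed

\bigskip
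\noindent{\bf Proof of Theorem \ref{thm:main}}. We first prove (i). Since $k\le|G|-3$, every removable set of order at most $k$ is contractible. Suppose there is none of order $k$. Then $k\ge2$ and $|G|\ge5$. By Theorem \ref{thm:tutte}, there is a contractible set of order two, and its complement is a linear removable set with more than $k$ vertices. Let $Z$ be a smallest linear removable set with more than $k$ vertices.

By Theorem \ref{thm:linear}, $\rho(Z)\ge2$. Let $W$ be the member preceding $Z$ in a longest $Z$-chain. Then $\rho(W)\ge\rho(Z)-1$, and Theorem \ref{thm:linear} gives
\[
2\rho(W)\ge|Z|-1\ge k .
\]
If $|W|<k$ then a longest $W$-chain satisfies (i). Since $|W|\ne k$, we may assume $|W|>k$.

We claim that $2\rho(W)\ge|W|+1$. If $|Z\del W|\ge2$, this follows from the displayed inequality. If $|Z\del W|=1$ then $Z$ satisfies (\ref{eq:extra}), so $2\rho(W)\ge2\rho(Z)-2\ge|Z|=|W|+1$.

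By the choice of $Z$, no linear removable subset of $W$ has more than $k$ vertices. So Lemma \ref{lem:tree} provides a chain with at least
\[
\frac{|W|+1}{2}-\frac{|W|-k+1}{2}=\frac k2
\]
members of order less than $k$. This proves (i).

For (ii), we may assume that some number in $\{1,\dots,k\}$ is not the order of a contractible set. Let $j$ be the largest such number. By (i), at least $j/2$ numbers below $j$ are orders. Hence at least $j/2+(k-j)\ge k/2$ of the numbers $1,\dots,k$ are orders.

For (iii), suppose $k$ is not an order, and let $A$ be the set of orders below $k$. By (i), $A$ and $\{k-a:a\in A\}$ are subsets of $\{1,\dots,k-1\}$ with at least $k/2$ elements each. Thus they intersect, which proves (iii). \qed

\medskip
The last paragraph also shows what is still missing for Conjecture \ref{conj:mo}. One would like the two sets in (iii) to be disjoint and to have a contractible union. Our proof does not control where the chain in (i) starts, and the hub of a wheel shows that its first vertex cannot be prescribed in general.

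\begin{thebibliography}{99}

\bibitem{cm} J. Cheriyan and S. N. Maheshwari, Finding nonseparating induced cycles and independent spanning trees in 3-connected graphs, {\it J. Algorithms} 9 (1988), 507--537.

\bibitem{diestel} R. Diestel, {\it Graph Theory}, fifth edition, Springer, 2017.

\bibitem{dq} G. Ding and C. Qin, Strengthened chain theorems for different versions of 4-connectivity, arXiv:2012.13974.

\bibitem{karpov} D. V. Karpov, Large contractible subgraphs of a 3-connected graph, {\it Discuss. Math. Graph Theory} 41 (2021), 83--101.

\bibitem{k4} M. Kriesell, Contractible subgraphs in 3-connected graphs, {\it J. Combin. Theory Ser. B} 80 (2000), 32--48.

\bibitem{almost} M. Kriesell, Almost all 3-connected graphs contain a contractible set of $k$ vertices, {\it J. Combin. Theory Ser. B} 83 (2001), 305--319.

\bibitem{mo} W. McCuaig and K. Ota, Contractible triples in 3-connected graphs, {\it J. Combin. Theory Ser. B} 60 (1994), 308--314.

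\bibitem{os} C. Ortlieb and J. M. Schmidt, Contractible sets in 3-connected planar graphs via Schnyder woods, {\it Discuss. Math. Graph Theory} 46 (2026), 633--654.

\bibitem{schmidt} J. M. Schmidt, Mondshein sequences (a.k.a. $(2,1)$-orders), {\it SIAM J. Comput.} 45 (2016), 1985--2003.

\bibitem{schnyder} W. Schnyder, Planar graphs and poset dimension, {\it Order} 5 (1989), 323--343.

\bibitem{tao} R. Tao, The McCuaig--Ota conjecture for cubic graphs, arXiv:2612.32903.

\bibitem{tutte} W. T. Tutte, A theory of 3-connected graphs, {\it Proc. K. Ned. Akad. Wet. Ser. A} 64 (1961), 441--455.

\bibitem{draw} W. T. Tutte, How to draw a graph, {\it Proc. London Math. Soc.} (3) 13 (1963), 743--767.

\bibitem{vlasova} N. Yu. Vlasova, Every 3-connected graph with at least 13 vertices has a contractible set with 5 vertices, {\it J. Math. Sci.} 297 (2026), 337--395.

\end{thebibliography}

\end{document}
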